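\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\kap}{\kappa_\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sz}{\mathcal S_0}
\newcommand{\dH}{\,d\mathcal H^2}
\DeclareMathOperator{\dive}{div}

\title{A Short Proof of the Simultaneous Sharp-Interface Limit\\
for a Landau--de Gennes Droplet Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guan, Wang, and Zhang recently determined the sharp-interface limit, at regular
configurations, of a nematic droplet energy with two small lengths: the width
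$\eps$ of the phase transition and the length $\kap$ over which the $Q$-tensor
decays outside the droplet. The limit depends on $r=\lim\kap/\eps\in[0,+\infty]$.
We give a short proof of their full theorem that treats all values of $r$
together. The lower bound follows from one consequence of the Gauss--Green
formula, applied to three explicit matrix fields. The upper bound uses a single
recovery construction. The argument requires no $SBV$ theory, no truncation of
the tensor, no slicing, and no capacity estimate.
\end{abstract}

\section{Introduction}\label{sec:intro}
In a nematic liquid crystal the molecules share a local orientation, which the
Landau--de Gennes theory records in a symmetric traceless matrix
$Q$~\cite{deGennesProst}. When the material forms a droplet in an isotropic
fluid, this orientation and the shape of the droplet must be found together.

One may take the droplet itself as an unknown and assign an anchoring energy to
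its boundary~\cite{LinPoon}. One may also spread the boundary over a thin layer
and recover the anchoring energy as the layer shrinks~\cite{LinWang,WuEtAl}. We
consider a model of the second kind, due to Shi et al., in the form studied by
Guan, Wang, and Zhang~\cite{GWZ}. It has a phase field $\phi_\eps$ that drops
from $1$ to $0$ over a distance of order $\eps$, and a tensor $Q_\eps$ that
decays outside the droplet over a distance of order $\kap$.

The main theorem of~\cite{GWZ} gives matching lower and upper bounds for this
energy whenever $\kap/\eps\to r\in[0,+\infty]$. The costs of the two layers add
if $r=+\infty$, they are coupled if $0<r<+\infty$, and they impose a Dirichlet
condition if $r=0$. The proof in~\cite{GWZ}, which is the only one we know of,
distinguishes these three regimes. It relies on $SBV$ compactness for truncated
tensors restricted to superlevel sets of $\phi_\eps$, following~\cite{LinPanWang},
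on the identification of two transition measures, and on a rearrangement
inequality for a one-dimensional capacity. We show that \emph{the same theorem
follows from the chain rule and the Gauss--Green formula}, together with textbook
facts about Lebesgue and Sobolev spaces.

Three difficulties have to be met. The first is that the elastic term bounds
$\phi_\eps\nabla Q_\eps$ rather than $\nabla Q_\eps$. We observe that the total
energy nevertheless bounds $|Q_\eps||\nabla Q_\eps|$ in $L^1$, so that Rellich's
theorem gives \emph{strong $L^2$ convergence} of $Q_\eps$. To identify the weak
limit of $\phi_\eps\nabla Q_\eps$, we differentiate a weighted version of
$\exp(iku_\eps)$, where $u_\eps$ is an entry of $Q_\eps$, and let $k\to\infty$.

The second difficulty is that the natural primitive of the potential depends on
$Q_\eps$, so its derivative has a remainder involving $\nabla Q_\eps$. The main
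simplification is that \emph{the limit of this remainder need not be identified}.
The remainder is uniformly integrable. Its weak limit is therefore a function,
which cannot cancel any part of a measure carried by the interface.

The third difficulty is that the exterior potential degenerates where $\phi_\eps$
is close to $1$. The same observation, applied to $|Q_\eps|^2$, disposes of it:
the part of $\nabla|Q_\eps|^2$ on $\{\phi_\eps>\eta\}$ is uniformly integrable,
so the whole jump of $|Q|^2$ is paid for on $\{\phi_\eps\le\eta\}$.

Several ingredients come from earlier work. From~\cite{GWZ} we keep the splitting
at a level $\eta$, the $Q$-dependent primitive, its use through integration by
parts and lower semicontinuity of total variation, and the two-layer shape of the
recovery sequence. Gaining compactness from the square of a function is a device
used for Robin problems by Bucur and Giacomini~\cite{BucurGiacomini}. Identifying
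a gradient by composing with bounded functions of large slope is the idea behind
the proofs of the $SBV$ compactness theorem by Ambrosio~\cite{Ambrosio} and by
Alberti and Mantegazza~\cite{AlbertiMantegazza}. Separating a uniformly
integrable part of a derivative from a concentrating part is also standard in
that theory; see~\cite[Chapters~4 and~5]{AFP}. Adding a constant to the potential
to get a profile of finite length, and translating the profile to fix the volume,
go back to Modica~\cite{Modica}. We borrow these ideas, but prove every statement
of this kind that we use.

Section~\ref{sec:model} states the theorem. Section~\ref{sec:prelim} proves the
strong convergence and the Gauss--Green inequality. Sections~\ref{sec:lower}
and~\ref{sec:upper} contain the lower and upper bounds, and
Section~\ref{sec:conclusion} comments on the scope of the argument.

\section{Model and main result}\label{sec:model}

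\subsection{Diffuse-interface energy}
Fix a bounded Lipschitz domain $\Omega\subset\R^3$, a volume
$V_0\in(0,|\Omega|)$, and constants $\lambda,w_p,w_v,\omega>0$. Let $\Sz$ be the
space of symmetric traceless $3\times3$ matrices with the Frobenius norm. For
$b>0$ and $a<b^2/27$, put
\[
 F_b(q):=\frac a2\operatorname{tr}q^2-\frac b3\operatorname{tr}q^3
 +\frac14(\operatorname{tr}q^2)^2-B_{\min},
 \qquad s_+:=\frac{b+\sqrt{b^2-24a}}4,
\]
where the constant $B_{\min}$ makes $\min_{\Sz}F_b=0$. Let $W(s):=s^2(1-s)^2$.
We collect the isotropic and anchoring parts of the interfacial energy in the
matrix
\[
 B(q):=\begin{pmatrix}I\\ \sqrt\omega\,\bigl(q+\frac{s_+}3I\bigr)\end{pmatrix}
 \in\R^{6\times3},
 \qquad
 |B(q)\xi|^2=|\xi|^2+\omega\Bigl|\Bigl(q+\frac{s_+}3I\Bigr)\xi\Bigr|^2 .
\]
The admissible class $\mathcal A_\eps$ consists of the pairs
$(Q_\eps,\phi_\eps)\in H^1(\Omega;\Sz)\times H^1_0(\Omega)$ with
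$0\le\phi_\eps\le1$ and $\int_\Omega\phi_\eps\,dx=V_0$. Their energy is
$E_{\eps,\kap}:=E_\eps^{\rm bulk}+E_\eps^{\rm mix}+E_\eps^{\rm void}$, with
\begin{align*}
 E_\eps^{\rm bulk}&:=\int_\Omega\phi_\eps^2
   \Bigl(|\nabla Q_\eps|^2+\frac1{2\lambda}F_b(Q_\eps)\Bigr)dx,\\
 E_\eps^{\rm mix}&:=w_p\int_\Omega
   \bigl(\eps^{-1}W(\phi_\eps)+\eps|B(Q_\eps)\nabla\phi_\eps|^2\bigr)\,dx,\\
 E_\eps^{\rm void}&:=\frac{w_v}2\int_\Omega
   \bigl(\kap|\nabla Q_\eps|^2+\kap^{-1}(1-\phi_\eps)^2|Q_\eps|^2\bigr)\,dx.
\end{align*}

\subsection{Relative scaling and the interfacial density}
Suppose that $\eps,\kap\to0$ and $\kap/\eps\to r\in[0,+\infty]$. It is convenient
to work with the reciprocal parameter
\[
 \sigma_\eps:=\frac{w_v\eps}{2\kap}\ \longrightarrow\
 \sigma:=\frac{w_v}{2r}\in[0,+\infty].
\]
For $\alpha\in[0,+\infty]$, and with the convention $\infty\cdot0=0$, let
\[
 U_\alpha(q,s):=(1-s)^2\bigl(w_ps^2+\alpha|q|^2\bigr).
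\]
For $q\in\Sz$ and $\nu\in\mathbb S^2$, define
\begin{equation}\label{eq:density}
 m_r(q,\nu):=2|B(q)\nu|\int_0^1\sqrt{w_pU_\sigma(q,s)}\,ds,
 \qquad
 \gamma_r(q,\nu):=m_r(q,\nu)+\frac{w_v}2|q|^2 .
\end{equation}
This one formula contains the three densities of~\cite{GWZ}. In particular,
\[
 m_\infty(q,\nu)=\frac{w_p}3|B(q)\nu|,\qquad
 m_0(0,\nu)=\frac{w_p}3\Bigl(1+\frac{\omega s_+^2}9\Bigr)^{1/2},\qquad
 m_0(q,\nu)=+\infty\ \text{ if }q\ne0 .
\]
If $r>0$, then $\sigma$ is finite, so $\gamma_r$ is continuous and
$0\le\gamma_r\le C(1+|q|^2)$.

In this notation, $E_\eps^{\rm mix}+E_\eps^{\rm void}=\int_\Omega e_\eps\,dx$,
where
\[
 e_\eps:=\eps^{-1}U_{\sigma_\eps}(Q_\eps,\phi_\eps)
 +w_p\eps|B(Q_\eps)\nabla\phi_\eps|^2+\frac{w_v}2\kap|\nabla Q_\eps|^2 .
\]
Pairing the potential with either gradient term in the inequality
$x^2+y^2\ge2xy$, we get
\begin{align}
 e_\eps&\ge2\sqrt{w_pU_\alpha(Q_\eps,\phi_\eps)}\,|B(Q_\eps)\nabla\phi_\eps|
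 \qquad\text{for }0\le\alpha\le\sigma_\eps,\label{eq:young-phi}\\
 e_\eps&\ge w_v(1-\phi_\eps)|Q_\eps||\nabla Q_\eps|.\label{eq:young-Q}
\end{align}

\subsection{Regular configurations and the main result}
A pair $(Q,A)$ belongs to $\mathcal A_0^{\rm reg}$ if $A\Subset\Omega$ is an open
set of class $C^2$ with $|A|=V_0$, and $Q\in H^1(A;\Sz)$. We set $Q=0$ outside
$A$. The outer normal of $A$ is $\nu_A$, and a superscript $-$ denotes the trace
on $\partial A$ from inside. The limit energy is
\[
 E_0^r(Q,A):=\int_A\Bigl(|\nabla Q|^2+\frac1{2\lambda}F_b(Q)\Bigr)dx
 +\int_{\partial A}\gamma_r(Q^-,\nu_A)\dH .
\]
The notation $(Q_\eps,\phi_\eps)\to(Q,A)$ means that $\phi_\eps\to\chi_A$ in
$L^1(\Omega)$, that $Q_\eps\rightharpoonup Q$ weakly in $L^2(\Omega)$, and that
$Q_\eps\to0$ in $L^2(\Omega\setminus A)$.

\begin{theorem}[Guan, Wang, and Zhang~\cite{GWZ}]\label{thm:main}
Suppose that $\eps,\kap\to0$ and $\kap/\eps\to r\in[0,+\infty]$, and let
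$(Q,A)\in\mathcal A_0^{\rm reg}$.
\begin{enumerate}
\item[\rm(i)] If $(Q_\eps,\phi_\eps)\in\mathcal A_\eps$ has bounded energy and
$(Q_\eps,\phi_\eps)\to(Q,A)$, then
\[
 \liminf_{\eps\to0}E_{\eps,\kap}(Q_\eps,\phi_\eps)\ge E_0^r(Q,A).
\]
\item[\rm(ii)] If $E_0^r(Q,A)<+\infty$, then there are
$(Q_\eps,\phi_\eps)\in\mathcal A_\eps$ with $\phi_\eps\to\chi_A$ in
$L^1(\Omega)$, $Q_\eps\to Q$ strongly in $L^2(\Omega)$, and
\[
 \limsup_{\eps\to0}E_{\eps,\kap}(Q_\eps,\phi_\eps)\le E_0^r(Q,A).
\]
\end{enumerate}
\end{theorem}

\section{Compactness and Preliminaries}\label{sec:prelim}
We use the standard embedding, trace, and density theorems for Sobolev spaces on
Lipschitz sets, and two classical compactness results;
see~\cite{AFP,Brezis,EvansGariepy}. By Rellich's theorem, a bounded sequence in
$W^{1,1}(\Omega)$ has a subsequence converging in $L^1(\Omega)$. By the
Dunford--Pettis theorem, a bounded and uniformly integrable sequence in
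$L^1(\Omega)$ has a weakly convergent subsequence.

The chain rule is needed in the following form. Let $D$ be $\Omega$ or $A$, let
$J$ be a compact interval, and let $T$ be a $C^1$ map on $\Sz\times J$ whose
derivative is bounded by $C(1+|q|^2)$. If $w\in H^1(D;\Sz\times J)$, then
$T(w)\in W^{1,1}(D)$, its gradient is given by the usual formula, and its trace
is $T$ of the trace of $w$. This follows by smooth approximation of $w$, because
$H^1(D)\hookrightarrow L^4(D)$.

Constants $C$ are independent of $\eps$, and subsequences are not relabeled.

\subsection{Strong convergence of the tensor}

\begin{lemma}[Compactness]\label{lem:compact}
Under the assumptions of Theorem~\ref{thm:main}\,{\rm(i)}, there is a subsequence
along which
\begin{equation}\label{eq:strong}
 Q_\eps\to Q\ \text{ in }L^2(\Omega),\qquad
 (Q_\eps,\phi_\eps)\to(Q,\chi_A)\ \text{ a.e. in }\Omega .
\end{equation}
Along it, any sequence of measurable functions $f_\eps$ satisfying
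\begin{equation}\label{eq:remainder}
 |f_\eps|\le C(1+|Q_\eps|)\,\phi_\eps|\nabla Q_\eps|
\end{equation}
has a further subsequence that converges weakly in $L^1(\Omega)$.
\end{lemma}

\begin{proof}
Both $Q_\eps$ and $\phi_\eps\nabla Q_\eps$ are bounded in $L^2$, the first by weak
convergence and the second by the energy bound. Writing
$1=(1-\phi_\eps)+\phi_\eps$ and using~\eqref{eq:young-Q}, we find
\[
 \int_\Omega|Q_\eps||\nabla Q_\eps|\,dx
 \le\frac1{w_v}\int_\Omega e_\eps\,dx
 +\|Q_\eps\|_{L^2}\|\phi_\eps\nabla Q_\eps\|_{L^2}\le C .
\]
Let $u_\eps$ be an entry of $Q_\eps$. Since
$\nabla(|u_\eps|u_\eps)=2|u_\eps|\nabla u_\eps$, the functions $|u_\eps|u_\eps$
are bounded in $W^{1,1}(\Omega)$, and a subsequence is Cauchy in $L^1$. The
inequality $|x-y|^2\le2\bigl||x|x-|y|y\bigr|$, valid for real $x,y$, shows that
$u_\eps$ is then Cauchy in $L^2$. Its strong limit equals its weak limit, and one
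more extraction gives~\eqref{eq:strong}.

For measurable $S\subset\Omega$, the bound~\eqref{eq:remainder} gives
$\int_S|f_\eps|\,dx\le C\,\|1+|Q_\eps|\|_{L^2(S)}$. As $Q_\eps$ converges in
$L^2$, the sequence $f_\eps$ is bounded in $L^1$ and uniformly integrable, and
the Dunford--Pettis theorem applies.
\end{proof}

\subsection{A Gauss--Green inequality}
The divergence of a matrix field is taken row by row.

\begin{lemma}[Gauss--Green inequality]\label{lem:GG}
Let $Y_\eps\in W^{1,1}(\Omega;\mathbb C^{n\times3})$ and
$Y\in W^{1,1}(A;\mathbb C^{n\times3})$. Suppose that
\[
 Y_\eps\to\chi_AY\ \text{ in }L^1(\Omega),\qquad
 \dive Y_\eps=g_\eps+f_\eps,\qquad
 f_\eps\rightharpoonup f\ \text{ weakly in }L^1(\Omega).
\]
Then
\[
 \liminf_{\eps\to0}\int_\Omega|g_\eps|\,dx
 \ge\int_A|\dive Y-f|\,dx+\int_{\partial A}|Y^-\nu_A|\dH .
\]
\end{lemma}

\begin{proof}
For $\zeta\in C_c^1(\Omega)$,
\[
 \int_\Omega\zeta g_\eps\,dx
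 =-\int_\Omega(Y_\eps\nabla\zeta+\zeta f_\eps)\,dx
 \ \longrightarrow\ -\int_AY\nabla\zeta\,dx-\int_\Omega\zeta f\,dx .
\]
By the Gauss--Green formula in $A$, the limit equals $\int_\Omega\zeta\,d\mu$,
where
\[
 \mu:=(\chi_A\dive Y-f)\,dx-Y^-\nu_A\,\mathcal H^2|_{\partial A}.
\]
The total variation $|\mu|(\Omega)$ is the supremum of $|\int\xi\cdot d\mu|$ over
$\xi\in C_c^1(\Omega;\mathbb C^n)$ with $|\xi|\le1$. Hence
$|\mu|(\Omega)\le\liminf\int_\Omega|g_\eps|\,dx$. The two terms of $\mu$ are
mutually singular, so their total variations add.
\end{proof}

\section{Lower Bound}\label{sec:lower}
In this section the assumptions of Theorem~\ref{thm:main}\,(i) are in force. We
apply Lemma~\ref{lem:GG} three times. Its volume term yields the bulk energy, and
its surface term yields each of the two parts of $\gamma_r$.

Each proposition below bounds a lower limit by a quantity depending only on
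$(Q,A)$ and fixed parameters. In each proof we may thus pass to a subsequence
attaining the lower limit, and then extract further subsequences freely. By
Lemma~\ref{lem:compact}, we may assume that~\eqref{eq:strong} holds and that a
given sequence satisfying~\eqref{eq:remainder} converges weakly in $L^1$.

\subsection{The bulk contribution}

\begin{proposition}[Bulk bound]\label{prop:bulk}
We have
\[
 \liminf_{\eps\to0}E_\eps^{\rm bulk}
 \ge\int_A\Bigl(|\nabla Q|^2+\frac1{2\lambda}F_b(Q)\Bigr)dx .
\]
\end{proposition}

\begin{proof}
Let $u_\eps$ and $u$ be corresponding entries of $Q_\eps$ and $Q$. We may assume
that $\phi_\eps\nabla u_\eps\rightharpoonup p$ weakly in $L^2(\Omega;\R^3)$. We
claim that $p=\nabla u$ a.e. in $A$.

Let $\Phi(s):=3s^2-2s^3$, fix $k\in\mathbb N$, and take
\[
 Y_\eps:=\Phi(\phi_\eps)\exp(iku_\eps)\,I,\qquad Y:=\exp(iku)\,I .
\]
Then $Y_\eps\to\chi_AY$ boundedly and a.e., and $\dive Y_\eps=g_\eps+f_\eps$ with
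\[
 g_\eps:=6\phi_\eps(1-\phi_\eps)\exp(iku_\eps)\nabla\phi_\eps,\qquad
 f_\eps:=ik\bigl[(3\phi_\eps-2\phi_\eps^2)\exp(iku_\eps)\bigr]\,
 \phi_\eps\nabla u_\eps .
\]
The bracket converges to $\chi_A\exp(iku)$ strongly in $L^2$, so
$f_\eps\rightharpoonup ik\chi_A\exp(iku)\,p$ weakly in $L^1$. Also
$|g_\eps|\le3e_\eps/w_p$, by~\eqref{eq:young-phi} with $\alpha=0$.
Lemma~\ref{lem:GG} gives
\[
 k\int_A|\nabla u-p|\,dx\le\frac3{w_p}\sup_\eps\int_\Omega e_\eps\,dx .
\]
The right side is finite and independent of $k$, which proves the claim.

Thus $\phi_\eps\nabla Q_\eps\rightharpoonup\nabla Q$ weakly in $L^2(A)$. We
conclude by weak lower semicontinuity of the $L^2$ norm for the gradient term,
and by Fatou's lemma and~\eqref{eq:strong} for the potential term.
\end{proof}

\subsection{The exterior-relaxation contribution}

\begin{proposition}[Low-phase bound]\label{prop:low}
For every $\eta\in(0,1)$,
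\[
 \liminf_{\eps\to0}\int_{\{\phi_\eps\le\eta\}}e_\eps\,dx
 \ge(1-\eta)\frac{w_v}2\int_{\partial A}|Q^-|^2\dH .
\]
\end{proposition}

\begin{proof}
Take $Y_\eps:=\frac12|Q_\eps|^2I$ and $Y:=\frac12|Q|^2I$. Then
$Y_\eps\to\chi_AY$ in $L^1$ by~\eqref{eq:strong}, and
$|\dive Y_\eps|\le|Q_\eps||\nabla Q_\eps|$. Put
\[
 g_\eps:=\chi_{\{\phi_\eps\le\eta\}}\dive Y_\eps,\qquad
 f_\eps:=\chi_{\{\phi_\eps>\eta\}}\dive Y_\eps .
\]
The functions $f_\eps$ satisfy~\eqref{eq:remainder} with $C=1/\eta$,
and~\eqref{eq:young-Q} gives
$(1-\eta)w_v|g_\eps|\le\chi_{\{\phi_\eps\le\eta\}}e_\eps$. Since
$|Y^-\nu_A|=\frac12|Q^-|^2$, the assertion follows from Lemma~\ref{lem:GG}.
\end{proof}

\subsection{The phase-transition contribution}

\begin{proposition}[High-phase bound]\label{prop:high}
Let $\eta\in(0,1)$, and let $\alpha=0$ or $0<\alpha<\sigma$. Then
\[
 \liminf_{\eps\to0}\int_{\{\phi_\eps>\eta\}}e_\eps\,dx
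 \ge\int_{\partial A}2|B(Q^-)\nu_A|\int_\eta^1\sqrt{w_pU_\alpha(Q^-,s)}\,ds\dH .
\]
\end{proposition}

\begin{proof}
On $\Sz\times[\eta,1]$ define
\[
 T(q,s):=2B(q)\int_\eta^s\sqrt{w_pU_\alpha(q,t)}\,dt .
\]
The function $\sqrt{U_\alpha(q,t)}=(1-t)\sqrt{w_pt^2+\alpha|q|^2}$ is smooth on
this set, and its gradient in $q$ has norm at most $\sqrt\alpha$. Since $B$ is
affine, $T$ is smooth and
\begin{equation}\label{eq:T}
 |T|+|\partial_sT|\le C(1+|q|^2),\qquad|D_qT|\le C(1+|q|),\qquad
 T(\cdot,\eta)\equiv0 .
\end{equation}
Let $\psi_\eps:=\max\{\phi_\eps,\eta\}$, and take
\[
 Y_\eps:=T(Q_\eps,\psi_\eps),\qquad Y:=T(Q,1).
\]
By~\eqref{eq:strong} and~\eqref{eq:T}, $Y_\eps\to\chi_AY$ a.e. The convergence
also holds in $L^1$, because the majorants $C(1+|Q_\eps|^2)$ converge in $L^1$.
The chain rule gives $\dive Y_\eps=g_\eps+f_\eps$, where
\begin{align*}
 g_\eps&:=\partial_sT(Q_\eps,\psi_\eps)\nabla\psi_\eps
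 =2\chi_{\{\phi_\eps>\eta\}}\sqrt{w_pU_\alpha(Q_\eps,\phi_\eps)}\,
 B(Q_\eps)\nabla\phi_\eps,\\
 (f_\eps)_l&:=\sum_{j=1}^3D_qT_{lj}(Q_\eps,\psi_\eps):\partial_jQ_\eps
 \qquad(1\le l\le6).
\end{align*}
By~\eqref{eq:T}, $f_\eps$ vanishes on $\{\phi_\eps\le\eta\}$ and is bounded by
$C(1+|Q_\eps|)|\nabla Q_\eps|$ elsewhere, so it satisfies~\eqref{eq:remainder}.
For small $\eps$ we have $\alpha\le\sigma_\eps$, and then
$|g_\eps|\le\chi_{\{\phi_\eps>\eta\}}e_\eps$ by~\eqref{eq:young-phi}. Since
$Y^-=T(Q^-,1)$, the assertion follows from Lemma~\ref{lem:GG}.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(i)}]
The energy is the sum of the three quantities estimated in
Propositions~\ref{prop:bulk}--\ref{prop:high}. Add the three inequalities, and
let $\eta\downarrow0$ and $\alpha\uparrow\sigma$, keeping $\alpha=0$ if
$\sigma=0$. The sum of the two surface integrands increases to
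$\gamma_r(Q^-,\nu_A)$, by~\eqref{eq:density}. This includes the case
$\sigma=+\infty$, in which the limit is infinite wherever $Q^-\ne0$. The monotone
convergence theorem finishes the proof.
\end{proof}

\begin{remark}
The proof of (i) uses only that $A\Subset\Omega$ is a Lipschitz open set and that
$F_b$ is continuous and nonnegative. Neither the volume constraint nor the
boundary condition on $\phi_\eps$ enters.
\end{remark}

\section{Recovery Sequences and the Upper Bound}\label{sec:upper}
We put the phase transition just inside a surface parallel to $\partial A$, and
let the tensor decay exponentially just outside that surface.

Let $d$ be the signed distance to $\partial A$, negative in $A$. Since
$\partial A$ is compact and of class $C^2$, there is $\rho>0$ such that
$(y,t)\mapsto x=y+t\nu_A(y)$ is a $C^1$ diffeomorphism from
$\partial A\times[-\rho,\rho]$ onto $N:=\{|d|\le\rho\}\subset\Omega$. In these
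coordinates,
\begin{equation}\label{eq:tube}
 d(x)=t,\qquad\nabla d(x)=\nu_A(y),\qquad dx=(1+O(|t|))\,dt\dH(y);
\end{equation}
see~\cite[Section~14.6]{GilbargTrudinger}.

\subsection{Boundary-dependent profiles}

\begin{lemma}[Profiles of finite length]\label{lem:profile}
Let $\beta\in C^1(\partial A)$ be positive, and let
$v\in C^1(\partial A\times[0,1])$ be nonnegative with $v(\cdot,1)=0$. For every
$\delta>0$ there are $L>0$ and a Lipschitz function
$P:\partial A\times\R\to[0,1]$ such that $P(y,z)=0$ for $z\le0$, $P(y,z)=1$ for
$z\ge L$, and, for every $y\in\partial A$,
\[
 \int_0^L\bigl(\beta(y)|\partial_zP|^2+v(y,P)\bigr)\,dz
 \le2\int_0^1\sqrt{\beta(y)v(y,s)}\,ds+\delta .
\]
\end{lemma}

\begin{proof}
Choose $\theta>0$ with $2\sqrt{\theta\max\beta}\le\delta$, and set
\[
 Z(y,s):=\int_0^s\sqrt{\frac{\beta(y)}{v(y,t)+\theta}}\,dt,\qquad
 L:=\max_{y\in\partial A}Z(y,1).
\]
The function $Z$ is $C^1$, hence Lipschitz, on $\partial A\times[0,1]$, and
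$\partial_sZ\ge c>0$. Let $P(y,\cdot)$ be the inverse of $Z(y,\cdot)$ on
$[0,Z(y,1)]$, continued by $0$ to the left and by $1$ to the right.

If $s:=P(y,z)>s':=P(y',z')$, then $s>0$ and $s'<1$, so $Z(y,s)\le z$ and
$Z(y',s')\ge z'$. Therefore
\[
 c(s-s')\le Z(y,s)-Z(y,s')\le z-z'+Z(y',s')-Z(y,s')\le|z-z'|+C|y-y'|,
\]
and $P$ is Lipschitz.

For $z>Z(y,1)$ the integrand in the statement vanishes. For $0<z<Z(y,1)$ we have
$\beta|\partial_zP|^2=v+\theta$, so the integrand is at most
$2(v+\theta)=2\sqrt{\beta(v+\theta)}\,\partial_zP$. Substitute $s=P(y,z)$ and use
$\sqrt{v+\theta}\le\sqrt v+\sqrt\theta$.
\end{proof}

\subsection{Construction of the recovery sequence}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(ii)}]
In Steps 1 and 2 we assume that $Q=\chi_A\bar Q$ for some
$\bar Q\in C_c^\infty(\{d<\rho\};\Sz)$. If $r=0$, we assume in addition that
$\bar Q$ has compact support in $A$.

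\medskip\noindent\emph{Step 1: Definition of the sequence.}
Fix $\delta>0$ and apply Lemma~\ref{lem:profile} with
\[
 \beta(y):=w_p|B(\bar Q(y))\nu_A(y)|^2,\qquad v(y,s):=U_\sigma(\bar Q(y),s).
\]
When $r=0$, this means $v(y,s)=w_pW(s)$. In all cases
$2\int_0^1\sqrt{\beta v}\,ds=m_r(\bar Q,\nu_A)$. For $\eps<\rho/L$ and
$\tau\in[0,L\eps]$, define
\[
 \phi_\eps^\tau(x):=P\Bigl(y,\frac{\tau-t}\eps\Bigr)\quad\text{in }N,\qquad
 \phi_\eps^\tau:=\chi_A\quad\text{in }\Omega\setminus N .
\]
This function is Lipschitz, equals $1$ on $\{d\le\tau-L\eps\}$, and vanishes on
$\{d\ge\tau\}$. In particular $\phi_\eps^0\le\chi_A\le\phi_\eps^{L\eps}$. Its
integral is continuous in $\tau$, so it equals $|A|=V_0$ for some
$\tau_\eps\in[0,L\eps]$. Set
\[
 \phi_\eps:=\phi_\eps^{\tau_\eps},\qquad
 Q_\eps:=\bar Q\,\exp\Bigl(-\frac{(d-\tau_\eps)_+}{\kap}\Bigr).
\]
Then $(Q_\eps,\phi_\eps)\in\mathcal A_\eps$. The pair is uniformly bounded and
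converges to $(Q,\chi_A)$ at every point off $\partial A$, hence in
$L^2\times L^1$.

\medskip\noindent\emph{Step 2: Energy estimate.}
The error terms below are uniform in $x$, for fixed $\bar Q$ and $\delta$. We have
$Q_\eps=\bar Q$ on $\{d<\tau_\eps\}$ and $\phi_\eps=0$ elsewhere, so
\[
 \limsup_{\eps\to0}E_\eps^{\rm bulk}
 \le\int_A\Bigl(|\nabla Q|^2+\frac1{2\lambda}F_b(Q)\Bigr)dx .
\]
We estimate $e_\eps$ in three regions. On $\{d<\tau_\eps-L\eps\}$ we have
$\phi_\eps=1$, and so $e_\eps=O(\kap)$.

On $S_\eps:=\{\tau_\eps-L\eps<d<\tau_\eps\}$, write $t=\tau_\eps-\eps z$ with
$0<z<L$. Almost everywhere in this layer,
\[
 Q_\eps(x)=\bar Q(y)+O(\eps),\qquad\nabla Q_\eps=O(1),\qquad
 \eps\nabla\phi_\eps=-\partial_zP(y,z)\,\nu_A(y)+O(\eps).
\]
Moreover $\sigma_\eps|Q_\eps(x)|^2=\sigma|\bar Q(y)|^2+o(1)$; when $r=0$ this
holds because $\bar Q$ vanishes near $\partial A$. Hence
$\eps e_\eps=\beta(y)|\partial_zP|^2+v(y,P)+o(1)$. By~\eqref{eq:tube} and
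Lemma~\ref{lem:profile},
\[
 \limsup_{\eps\to0}\int_{S_\eps}e_\eps\,dx
 \le\int_{\partial A}\bigl(m_r(\bar Q,\nu_A)+\delta\bigr)\dH .
\]

On $\{d>\tau_\eps\}$ we have $\phi_\eps=0$, and $e_\eps$ vanishes outside $N$.
Inside $N$, write $t=\tau_\eps+\kap z$ with $z>0$. Then
$|Q_\eps|=|\bar Q|\exp(-z)$ and
$|\nabla Q_\eps|\le(\kap^{-1}|\bar Q|+|\nabla\bar Q|)\exp(-z)$, so
\[
 \kap e_\eps\le\bigl(w_v|\bar Q(x)|^2+C\kap\bigr)\exp(-2z).
\]
By~\eqref{eq:tube} and dominated convergence in the variables $(y,z)$,
\[
 \limsup_{\eps\to0}\int_{\{d>\tau_\eps\}}e_\eps\,dx
 \le\frac{w_v}2\int_{\partial A}|\bar Q|^2\dH .
\]
Adding these estimates, we obtain
\begin{equation}\label{eq:almost}
 \limsup_{\eps\to0}E_{\eps,\kap}(Q_\eps,\phi_\eps)
 \le E_0^r(Q,A)+\delta\,\mathcal H^2(\partial A).
\end{equation}

\medskip\noindent\emph{Step 3: Approximation.}
Now let $(Q,A)$ be any regular configuration of finite energy. The bulk part of
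$E_0^r(\cdot,A)$ is continuous on $H^1(A;\Sz)$, since
$H^1(A)\hookrightarrow L^4(A)$. If $r>0$, so is the surface part, since the trace
is continuous into $L^2(\partial A)$ and $\gamma_r$ is continuous with quadratic
growth; and the tensors treated above are dense in $H^1(A;\Sz)$. If $r=0$, finite
energy means $Q^-=0$, that is, $Q\in H_0^1(A;\Sz)$. On this space the surface
part is constant and $C_c^\infty(A;\Sz)$ is dense.

In either case, for each $j\in\mathbb N$ we can apply~\eqref{eq:almost} to an
approximation of $Q$, with $\delta$ small. This gives $\eps_j>0$ and pairs
$(Q_\eps^j,\phi_\eps^j)\in\mathcal A_\eps$ such that, for $\eps\le\eps_j$,
\[
 \|Q_\eps^j-Q\|_{L^2}+\|\phi_\eps^j-\chi_A\|_{L^1}\le\frac1j,\qquad
 E_{\eps,\kap}(Q_\eps^j,\phi_\eps^j)\le E_0^r(Q,A)+\frac1j .
\]
We may take $\eps_j$ strictly decreasing to $0$. Using the $j$th pair for
$\eps_{j+1}<\eps\le\eps_j$ proves (ii).
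\end{proof}

\section{Conclusion}\label{sec:conclusion}
The lower bound rests on the pointwise inequalities~\eqref{eq:young-phi}
and~\eqref{eq:young-Q}, used above and below a level of the phase field, and on
the fact that uniformly integrable remainders cannot contribute on the interface.
The three surface laws of~\cite{GWZ} then arise from one monotone limit, and one
construction attains all of them.

As in~\cite{GWZ}, the theorem concerns limits in the regular class. We have used
$Q\in H^1(A;\Sz)$ to apply the Gauss--Green formula in $A$, and the $C^2$
regularity of $\partial A$ for the normal coordinates in the upper bound. Droplets
that merely have finite perimeter, and tensors with interior jumps, are not
treated here.

\begin{thebibliography}{99}

\bibitem{AlbertiMantegazza}
G.~Alberti and C.~Mantegazza,
\emph{A note on the theory of SBV functions},
Boll. Un. Mat. Ital. B (7), 11 (1997), pp.~375--382.

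\bibitem{Ambrosio}
L.~Ambrosio,
\emph{A new proof of the SBV compactness theorem},
Calc. Var. Partial Differential Equations, 3 (1995), pp.~127--137.

\bibitem{AFP}
L.~Ambrosio, N.~Fusco, and D.~Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press, 2000.

\bibitem{Brezis}
H.~Brezis,
\emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations},
Springer, 2011.

\bibitem{BucurGiacomini}
D.~Bucur and A.~Giacomini,
\emph{A variational approach to the isoperimetric inequality for the Robin
eigenvalue problem},
Arch. Ration. Mech. Anal., 198 (2010), pp.~927--961.

\bibitem{deGennesProst}
P.~G. de~Gennes and J.~Prost,
\emph{The Physics of Liquid Crystals}, 2nd ed.,
Oxford University Press, 1993.

\bibitem{EvansGariepy}
L.~C. Evans and R.~F. Gariepy,
\emph{Measure Theory and Fine Properties of Functions},
CRC Press, 1992.

\bibitem{GilbargTrudinger}
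D.~Gilbarg and N.~S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Springer, 1983.

\bibitem{GWZ}
S.~Guan, W.~Wang, and L.~Zhang,
\emph{Simultaneous sharp-interface limits for a diffuse-interface
Landau--de Gennes droplet model},
arXiv:2610.26440, 2026.

\bibitem{LinPanWang}
F.-H. Lin, X.-B. Pan, and C.~Wang,
\emph{Phase transition for potentials of high-dimensional wells},
Comm. Pure Appl. Math., 65 (2012), pp.~833--888.

\bibitem{LinPoon}
F.-H. Lin and C.-C. Poon,
\emph{On nematic liquid crystal droplets},
in Elliptic and Parabolic Methods in Geometry, A~K~Peters, 1996, pp.~91--121.

\bibitem{LinWang}
F.-H. Lin and C.~Wang,
\emph{Isotropic-nematic phase transition and liquid crystal droplets},
arXiv:2009.11487, 2020.

\bibitem{Modica}
L.~Modica,
\emph{The gradient theory of phase transitions and the minimal interface
criterion},
Arch. Ration. Mech. Anal., 98 (1987), pp.~123--142.

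\bibitem{WuEtAl}
D.~Wu, B.~Shi, Y.~Han, P.~Zhang, A.~Majumdar, and L.~Zhang,
\emph{A diffuse-interface Landau--de Gennes model for free-boundary problems in
the theory of nematic liquid crystals},
arXiv:2407.21437, 2024.

\end{thebibliography}
\end{document}
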